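\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\inc}[2]{{#1}^{#2,\uparrow}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\TP}{\mathrm{TP}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Row differences and the Jain--Karlin--Schoenberg kernel]{Row
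differences, critical exponents, and the Jain--Karlin--Schoenberg kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Khare's theorems [arXiv:2008.05121] on the
critical exponent $p-2$ for the kernel $\max(1+xy,0)$, and for the kernels
of Karlin [\textit{Trans.\ Amer.\ Math.\ Soc.} 1964] and Schoenberg
[\textit{Ann.\ of Math.} 1955]. Subtracting adjacent rows turns a minor of
order $n$ of the $\alpha$th power into an integral of minors of order
$n-1$ of the $(\alpha-1)$st power, and the theorems follow by induction.
This step replaces the rule of signs, the homotopies, and the theorems of
FitzGerald--Horn, Karlin, and Schoenberg in the existing proof. We also
answer a question of Khare on integer powers. As a result,
$\max(1+xy,0)^\alpha$ is totally non-negative of order $p$ on the plane
precisely when $\alpha \geq p-2$.
\end{abstract}
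\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textit{Notation:}
\begin{enumerate}
\item For $X \subset \R$, we write $\inc{X}{n}$ for the set of tuples
$\bx = (x_1,\dots,x_n) \in X^n$ with $x_1 < \cdots < x_n$.
\item Powers of functions and kernels are taken pointwise, with
$0^\alpha := 0$ for \emph{every} real $\alpha$. We put
$s_+^\alpha := \max(s,0)^\alpha$.
\item For a kernel $L$, the matrix $(L(x_j,y_k))_{j,k}$ is denoted by
$L[\bx;\by]$.
\end{enumerate}

\begin{defn}
A kernel $L$ on $X \times Y$ is $\TN_p$ (\textit{totally non-negative of
order $p$}) if $\det L[\bx;\by] \geq 0$ whenever $n \leq p$,
$\bx \in \inc{X}{n}$ and $\by \in \inc{Y}{n}$. A kernel or matrix is $\TN$
if all of its minors are non-negative, and $\TP$ if they are all positive.
A function $\Lambda$ on $\R$ is $\TN_p$ if the kernel $\Lambda(x-y)$ is.
\end{defn}

\section{Introduction and main results}

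FitzGerald and Horn~\cite{FH} proved that the entrywise powers which
preserve positive semidefiniteness on $p \times p$ matrices with positive
entries form the set $\Z^{\geq 0} \cup [p-2,\infty)$. Jain~\cite{Jain,Jain2}
found that one matrix $(1+x_jx_k)$ already detects this set, and
Khare~\cite{Khare} showed that the same set governs the total
non-negativity of several classical kernels. The purpose of this note is to
derive Khare's theorems directly from row operations and the fundamental
theorem of calculus.

\subsection{The kernels of Karlin and Schoenberg}

The two classical examples are
\[
\Omega(x) := x e^{-x}\, {\bf 1}_{x>0}, \qquad
W(x) := \cos(x)\, {\bf 1}_{|x|<\pi/2}.
\]

\begin{theorem}[Schoenberg, 1955, \cite{Schoenberg}; Karlin, 1964,
\cite{Karlin64}]\label{Tclassical}
Let $p \geq 2$ be an integer and $\alpha \geq 0$. The function $W^\alpha$
is $\TN_p$ exactly when $\alpha \geq p-2$ (Schoenberg), and
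$\Omega^\alpha$ is $\TN_p$ whenever
$\alpha \in \Z^{\geq 0} \cup [p-2,\infty)$ (Karlin).
\end{theorem}

We recall this only as background, and will not use it. The first main
theorem of~\cite{Khare} contains the converse to Karlin's result, and shows
that the threshold is visible at any prescribed nodes after a translation
or dilation. We keep the lettering of that paper.

\begin{thmA}[Khare, \cite{Khare}]
Let $p \geq 2$ be an integer, and let $X,Y \subset \R$ each have at least
$p$ elements.
\begin{enumerate}
\item For a suitable $a \in \R$, none of the kernels
$\Omega(x-y-a)^\alpha$ with $\alpha \in (0,p-2) \setminus \Z$ is $\TN_p$ on
$X \times Y$.
\item For a suitable $m>0$, none of the kernels $W(m(x-y))^\alpha$ with
$\alpha \in (0,p-2) \setminus \Z$ is $\TN_p$ on $X \times Y$.
\item For all $\bx,\by \in \inc{\R}{p}$ one can choose $a \in \R$ and
$m>0$, independently of $\alpha$, so that both
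\[
\bigl(\Omega(x_j-y_k-a)^\alpha\bigr)_{j,k=1}^p \quad \text{and} \quad
\bigl(W(m(x_j-y_k))^\alpha\bigr)_{j,k=1}^p
\]
are $\TP$ for $\alpha>p-2$, are $\TN$ for $\alpha = 0,1,\dots,p-2$, and
fail to be $\TN$ for $\alpha \in (0,p-2) \setminus \Z$.
\end{enumerate}
\end{thmA}

\subsection{The Jain--Karlin--Schoenberg kernel}

Khare traced these phenomena to the kernel
\[
K(x,y) := \max(1+xy,0), \qquad x,y \in \R,
\]
which he named after Jain, Karlin, and Schoenberg. His unifying result is
the following.

\begin{thmC}[Khare, \cite{Khare}]
Let $p \geq 2$ be an integer and $\alpha \geq 0$.
\begin{enumerate}
\item If $\alpha \geq p-2$, then $K^\alpha$ is $\TN_p$ on $\R \times \R$.
\item Let $\bx,\by \in \inc{\R}{p}$ satisfy $1+x_jy_k>0$ for all $j,k$.
Then $K^\alpha[\bx;\by]$ is $\TP$ for $\alpha>p-2$, is $\TN$ for
$\alpha = 0,1,\dots,p-2$, and fails to be $\TN$ for
$\alpha \in (0,p-2) \setminus \Z$. In particular, $K^\alpha$ is not $\TN_p$
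in the last case.
\item Let $I$ be an interval of positive length inside $[0,\infty)$ or
$(-\infty,0]$. On either of $\R \times I$ and $I \times \R$, the kernel
$K^\alpha$ is $\TN_p$ exactly when
$\alpha \in \Z^{\geq 0} \cup [p-2,\infty)$. Thus it is $\TN$ there for
$\alpha \in \Z^{\geq 0}$.
\end{enumerate}
\end{thmC}

(Positive length is implicit in~\cite{Khare}; if $I$ is a point then every
power is $\TN$.) On the whole plane, Theorem~C leaves the integers below
$p-2$ undecided. The question which closes \cite[Section~5]{Khare} asks
whether they fail, even for principal minors, and it is answered there for
$\alpha=0,1$. We settle it in general.

\begin{prop}\label{Psharp}
For each integer $\alpha \geq 0$ there exists $\bx \in \inc{\R}{\alpha+3}$
with $\det K^\alpha[\bx;\bx]<0$. Consequently, for $p \geq 2$ and real
$\alpha \geq 0$, the kernel $K^\alpha$ is $\TN_p$ on $\R \times \R$ if and
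only if $\alpha \geq p-2$.
\end{prop}

\subsection{Earlier proofs, and the present one}

In~\cite{Khare}, Theorems~A and~C(2) are reached in three stages. A
Descartes-type bound of Jain~\cite{Jain2} shows that certain minors do not
vanish. The FitzGerald--Horn theorem and a Taylor expansion give
information on signs at special nodes. Two homotopy lemmas then carry this
information to general nodes. Theorem~C(1) is deduced from Schoenberg's
part of Theorem~\ref{Tclassical}, which is quoted without proof, and
Theorem~C(3) also needs Karlin's part for integer powers.

The survey~\cite{BGKP} reports the same approach through the rule of
signs. For positive nodes, Jain~\cite{Jain} had earlier found the signs of
all minors by zero counting and a homotopy, starting from the inertia
theorem of Bhatia and Jain~\cite{BJ}. Grover and Panwar~\cite{GP} later
gave bidiagonal factorizations for the integer powers of $(1+x_jy_k)$.

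Here a single row reduction computes the sign of each minor at the given
nodes, so that there is nothing to deform. The reduction tolerates zero
entries, which is why Theorem~\ref{Tclassical} is not needed. It also
explains the number $p-2$: passing from order $p$ to order $1$ takes $p-1$
differentiations, and these bring down the factors
$\alpha, \alpha-1, \dots, \alpha-(p-2)$.

The ingredients are not new. Dividing by the $\alpha$th power of a linear
function and then differentiating is the step behind the Rolle arguments
of~\cite{BJ,Jain,Jain2}. Subtracting adjacent rows to obtain an integral
over interlacing points is a standard device in the theory of Chebyshev
systems and total positivity; see~\cite{Karlin,KS}. The changes of
variables relating $\Omega$ and $W$ to $K$ are Khare's. Our contribution is
the observation that these suffice for all of Theorems~A and~C. (Our
comparison is with the proofs of those two theorems; we make no claim about
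the original proofs of Theorem~\ref{Tclassical}.) The results
of~\cite{Khare} on general Hankel kernels, on Laplace transforms, and on
characterizing $\TN_p$ functions are separate, and are not treated here.

\subsection*{Organization of the paper}

Section~\ref{Srec} contains the recursion and the resulting sign rule.
Theorems~C(2) and~A are read off in Section~\ref{SA}. Section~\ref{SC}
admits zero entries and completes the proof of Theorem~C, and
Section~\ref{Ssharp} proves Proposition~\ref{Psharp}.

\section{A recursion for minors, and a sign rule}\label{Srec}

If the functions $f_k$ are integrable on the intervals $J_j$, where
$2 \leq j,k \leq n$, then linearity of the determinant in each row gives
\begin{equation}\label{Elinear}
\det \Bigl( \int_{J_j} f_k(t)\, dt \Bigr)_{j,k=2}^n
= \int_{J_2 \times \cdots \times J_n}
\det \bigl( f_k(t_j) \bigr)_{j,k=2}^n \, d\bt,
\qquad \bt = (t_2,\dots,t_n).
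\end{equation}
We apply this to the minors
$\Delta_\alpha(\bx;\by) := \det K^\alpha[\bx;\by]$.

\begin{prop}\label{Prec}
Let $n \geq 2$ and $\bx,\by \in \inc{\R}{n}$, with $1+x_jy_1>0$ for all
$j$. Let $\alpha \in \R$, and assume either that $\alpha>0$ or that
$1+x_jy_k>0$ for all $j,k$. Then
\begin{equation}\label{Erec}
\Delta_\alpha(\bx;\by) = \alpha^{n-1}
\int_{x_1<t_2<x_2<\cdots<t_n<x_n}
\Delta_{\alpha-1}\bigl(\bt;(y_2,\dots,y_n)\bigr)\, w(\bt)\, d\bt,
\end{equation}
where
\[
w(\bt) := \prod_{j=1}^n (1+x_jy_1)^\alpha
\prod_{j=2}^n \frac{y_j-y_1}{(1+t_jy_1)^{\alpha+1}} > 0.
\]
\end{prop}

\begin{proof}
The affine function $1+ty_1$ is positive on $[x_1,x_n]$. On this interval,
set
\[
g_k(t) := \Bigl( \frac{1+ty_k}{1+ty_1} \Bigr)_+^\alpha,
\qquad \text{so that} \qquad
g_k'(t) = \alpha\, (y_k-y_1)\,
\frac{(1+ty_k)_+^{\alpha-1}}{(1+ty_1)^{\alpha+1}}.
\]
The formula for $g_k'$ can fail only at a zero of $1+ty_k$. If the interval
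contains such a point, then $\alpha>0$, so $g_k$ is continuous and $g_k'$
is integrable there. In all cases, therefore, $g_k$ is an indefinite
integral of $g_k'$.

Divide row $j$ of $K^\alpha[\bx;\by]$ by its first entry. This yields the
matrix $(g_k(x_j))$, whose first column consists of ones. For
$j=n,\dots,2$ in turn, subtract row $j-1$ from row $j$. The first column
becomes $(1,0,\dots,0)^T$, and the $(j,k)$ entry becomes
$\int_{x_{j-1}}^{x_j} g_k'(t)\,dt$ for $j,k \geq 2$. Expanding along the
first column and using~\eqref{Elinear} gives~\eqref{Erec}.
\end{proof}

\begin{cor}\label{Csign}
Let $n \geq 1$, $\alpha \in \R$, and $\bx,\by \in \inc{\R}{n}$, with
$1+x_jy_k>0$ for all $j,k$. Then $\Delta_\alpha(\bx;\by)$ has the same sign
(positive, zero, or negative) as
\[
c_n(\alpha) := \alpha^{n-1} (\alpha-1)^{n-2} \cdots (\alpha-n+2)^1,
\qquad c_1(\alpha) := 1.
\]
\end{cor}

\begin{proof}
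This is clear for $n=1$. In~\eqref{Erec}, each tuple $\bt$ is increasing,
and $1+t_jy_k>0$ because $t_j$ lies between $x_{j-1}$ and $x_j$. By
induction, the integrand has the sign of $c_{n-1}(\alpha-1)$ at every
point. Finally, $\alpha^{n-1} c_{n-1}(\alpha-1) = c_n(\alpha)$.
\end{proof}

For $\alpha \geq 0$, these are the signs obtained in~\cite{Jain} for
positive nodes, and in \cite[Section~5]{Khare} in general.

\section{Proof of Theorem A: Matrices with positive entries}\label{SA}

\begin{proof}[Proof of Theorem C(2)]
By Corollary~\ref{Csign}, every $n \times n$ minor of $K^\alpha[\bx;\by]$
has the sign of $c_n(\alpha)$. If $\alpha>p-2$, this is positive for all
$n \leq p$. If $\alpha \in \Z^{\geq 0}$, it is positive for
$n \leq \alpha+1$ and zero for larger $n$. If
$\alpha \in (0,p-2) \setminus \Z$, take
$n = \lfloor \alpha \rfloor + 3 \leq p$. Then the last factor
$\alpha-n+2$ of $c_n(\alpha)$ is negative and the others are positive, so
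every minor of this order is negative.
\end{proof}

\begin{proof}[Proof of Theorem A]
We begin with~(3). Choose $a<x_1-y_p$, and put $u_j := x_j-y_p-a>0$ and
$v_k := y_k-y_p \leq 0$. Choose $m>0$ with $|mx_j|,|my_k|<\pi/4$ for all
$j,k$. Then
\begin{align*}
\Omega(x_j-y_k-a) &= u_j e^{-u_j} \cdot
\bigl( 1 + (-1/u_j)\, v_k \bigr) \cdot e^{v_k},\\
W(m(x_j-y_k)) &= \cos(mx_j) \cdot
\bigl( 1+\tan(mx_j)\tan(my_k) \bigr) \cdot \cos(my_k).
\end{align*}
In each line the three factors are positive, and the sequences $-1/u_j$,
$v_k$, $\tan(mx_j)$, $\tan(my_k)$ are strictly increasing. So the two
matrices in~(3) arise from matrices as in Theorem~C(2) by positive
rescalings of rows and columns, which preserve the signs of all minors.
This proves~(3). Parts~(1) and~(2) follow by applying~(3) to any
$\bx \in \inc{X}{p}$ and $\by \in \inc{Y}{p}$.
\end{proof}

\section{Proof of Theorem C: Matrices with zero entries}\label{SC}

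On the whole plane, the first column of $K^\alpha[\bx;\by]$ may end in a
block of zeros. We treat this block by subtracting its rows in the opposite
direction. It is convenient to do so in angular coordinates, where a zero
row is always available below the last one. Let
\[
S(t) := \sin(t)\, {\bf 1}_{0<t<\pi} = W(t-\pi/2).
\]

\begin{prop}\label{Psine}
Let $n \geq 1$, $\alpha>n-2$, and $\bu,\bv \in \inc{\R}{n}$, with
$v_n-v_1<\pi$. Then
$\det \bigl( S(u_j-v_k)^\alpha \bigr)_{j,k=1}^n \geq 0$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n \geq 2$, so
that $\alpha>0$, and translate all nodes to make $v_1=0$. By continuity we
may assume that no $u_j$ equals $\pi$. If $u_j \notin (0,2\pi)$ then row
$j$ vanishes, and if $u_1>\pi$ then the first column vanishes. So we may
suppose that, for some $1 \leq \ell \leq n$,
\[
u_1,\dots,u_\ell \in (0,\pi), \qquad
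u_{\ell+1},\dots,u_n \in (\pi,2\pi).
\]
Choose an extra node $u_{n+1}$ with $\max(u_n,\pi+v_n)<u_{n+1}<2\pi$, and
set
\[
g_k(t) := \frac{S(t-v_k)^\alpha}{|\sin t|^\alpha}, \qquad
f_k(t) := \alpha \sin(v_k)\,
\frac{S(t-v_k)^{\alpha-1}}{|\sin t|^{\alpha+1}}.
\]
Then $g_k(u_{n+1})=0$ for all $k$, and $g_1$ equals $1$ on $(0,\pi)$ and
$0$ on $(\pi,2\pi)$. The derivative of $\sin(t-v)/\sin t$ is
$\sin v/\sin^2 t$, so for $k \geq 2$,
\[
g_k' = f_k \ \text{ on } (0,\pi), \qquad
g_k' = -f_k \ \text{ on } (\pi,2\pi).
\]
The only possible exceptions are $t=v_k$ and $t=v_k+\pi$, where $g_k$ is
continuous and $f_k$ is locally integrable because $\alpha>0$.

It suffices to show that $\det (g_k(u_j))_{j,k=1}^n \geq 0$. Subtract row
$j-1$ from row $j$ for $j=\ell,\dots,2$ in turn. Then subtract row $j+1$
from row $j$ for $j=\ell+1,\dots,n$ in turn, where row $n+1$ means the zero
row $(g_k(u_{n+1}))_k$. The first column becomes $(1,0,\dots,0)^T$, and for
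$j,k \geq 2$ the $(j,k)$ entry becomes
\[
\int_{J_j} f_k(t)\, dt, \qquad \text{where } J_j :=
\begin{cases}
(u_{j-1},u_j), & j \leq \ell,\\
(u_j,u_{j+1}), & j>\ell.
\end{cases}
\]
Hence by~\eqref{Elinear},
\[
\det (g_k(u_j))_{j,k=1}^n = \alpha^{n-1}
\int_{J_2 \times \cdots \times J_n}
\det \bigl( S(t_j-v_k)^{\alpha-1} \bigr)_{j,k=2}^n\,
\prod_{j=2}^n \frac{\sin v_j}{|\sin t_j|^{\alpha+1}}\, d\bt.
\]
Here $t_2<\cdots<t_n$, $\ 0<v_2<\cdots<v_n<\pi$, and $\alpha-1>(n-1)-2$.
So the product is positive, and the determinant in the integrand is
non-negative by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Given $x,y \in \R$, put $u := \pi/2+\arctan x$ and $v := \arctan y$. Then
$1+xy = \sqrt{1+x^2}\, \sin(u-v) \sqrt{1+y^2}$. As
$u-v \in (-\pi/2,3\pi/2)$, the sine is positive exactly when $0<u-v<\pi$.
Thus
\[
K(x,y) = \sqrt{1+x^2}\; S(u-v)\, \sqrt{1+y^2}.
\]
Both substitutions are increasing, and $v$ lies in $(-\pi/2,\pi/2)$.
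Proposition~\ref{Psine}, applied for each $n \leq p$, shows that $K^\alpha$
is $\TN_p$ for $\alpha>p-2$. Letting $\alpha$ decrease to $p-2$ gives the
endpoint. (This includes $p=2$, since $0^0=0$.)
\end{proof}

\begin{proof}[Proof of Theorem C(3)]
Transposing a matrix, or reversing both its rows and its columns, preserves
the determinant. Since $K(x,y)=K(y,x)=K(-x,-y)$, we need only consider
$\R \times I$ with $I \subset [0,\infty)$. Part~(1) covers
$\alpha \geq p-2$. Part~(2), with any $\by \in \inc{I}{p}$ and with $\bx$
close to the origin, excludes $\alpha \in (0,p-2) \setminus \Z$.

It remains to show that $\Delta_\alpha(\bx;\by) \geq 0$ for
$\alpha \in \Z^{\geq 0}$, all $n$, and all $\bx,\by \in \inc{\R}{n}$ with
$y_1 \geq 0$. We use induction on $\alpha$. For $\alpha=0$, row $j$
consists of $r_j$ ones followed by zeros, where
$0 \leq r_1 \leq \cdots \leq r_n \leq n$. If $r_j=j$ for all $j$, the
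determinant is $1$. Otherwise a row vanishes or two rows agree.

Now let $\alpha \geq 1$; we may assume $n \geq 2$. If $1+x_1y_1 \leq 0$,
then $x_1<0$ and the first row vanishes. If not, then
$1+x_jy_1 \geq 1+x_1y_1>0$ for all $j$. So~\eqref{Erec} applies, and its
integrand is non-negative by the induction hypothesis.
\end{proof}

\begin{remark}
Karlin's part of Theorem~\ref{Tclassical} is now a consequence. Indeed,
$\Omega(u-v) = ue^{-u} K(-1/u,v)\, e^v$ for $u>0$ and $v \in \R$, and in
any minor a common translation of the nodes makes every $u_j$ positive, so
Theorem~C(3) applies. As for Schoenberg's part, Proposition~\ref{Psine}
recovers the minors whose column nodes span less than $\pi$. These are the
only ones that Theorem~C requires.
\end{remark}

\section{Proof of Proposition \ref{Psharp}: Integer powers on the
plane}\label{Ssharp}

We choose nodes for which the truncation affects just two entries.

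\begin{proof}[Proof of Proposition~\ref{Psharp}]
Let $\alpha \in \Z^{\geq 0}$ and $n := \alpha+3$, and take
\[
x_1=-2, \qquad -\tfrac12<x_2<\cdots<x_{n-1}<\tfrac12, \qquad x_n=2.
\]
Then $1+x_jx_k>0$ except at the positions $(1,n)$ and $(n,1)$, where it
equals $-3$. Hence
\[
K^\alpha[\bx;\bx] = P - (-3)^\alpha (E_{1n}+E_{n1}), \qquad
P := \Bigl( \sum_{i=0}^\alpha \binom{\alpha}{i} x_j^i x_k^i
\Bigr)_{j,k=1}^n,
\]
where the $E_{jk}$ are matrix units. Expand the determinant by linearity in
the first and last rows. Since $P$ has rank at most $\alpha+1=n-2$, the
three terms which retain at least $n-1$ rows of $P$ vanish. The fourth
gives
\[
\det K^\alpha[\bx;\bx] = -9^\alpha\, \Delta_\alpha(\bx';\bx'),
\qquad \bx' := (x_2,\dots,x_{n-1}).
\]
This is negative by Corollary~\ref{Csign}, as $c_{\alpha+1}(\alpha)>0$.
Thus $K^\alpha$ is not $\TN_p$ for integers $0 \leq \alpha<p-2$. All other
exponents $\alpha \geq 0$ are decided by Theorem~C(1),(2).
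\end{proof}

\end{document}
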